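# Covariant evolution of black hole initial data sets: Exact constraints on a finite graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an effective Hamiltonian for spherically symmetric black holes whose constraint algebra closes exactly on a finite graph, radial holonomies included. The Hamiltonian and diffeomorphism constraints couple neighboring nodes and have a second order continuum limit. Any lapse and shift evolve the data through one and the same spacetime, without discretization error. The construction applies to general relativity and to its covariant deformations by angular holonomies. We also classify all regular first class nearest neighbor constraints. For real Barbero-Immirzi parameter, none with the correct continuum limit is algebraic in holonomies and fluxes, whereas polynomial first class constraints exist on a six-node stencil. Finally, we embed the dynamics in the $SU(2)$ theory on a six-valent graph.

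## I. Introduction

*The result of evolving initial data must not depend on how spacetime is sliced.* Teitelboim showed in 1973 that this requirement is the content of the constraint algebra of general relativity [1]. It is a severe test for any effective description of quantum gravity. If the corrected constraints do not close, a freely chosen lapse drives the data off the constraint surface. A prediction about a black hole interior may then be a property of the foliation used to obtain it.

In loop quantum gravity the corrections come with a graph. Alesci, Bahrami and Pranzetti [2] computed the expectation value of the Hamiltonian constraint of quantum reduced loop gravity on spherically symmetric coherent states. Their effective Hamiltonian is defined for any foliation and departs from the classical one at first order in the radial spacing $\epsilon$. They left its covariance open, and later solved the dynamics in a homogeneous interior foliation [3]. Liegener, Rastgoo and Roberts have since obtained a scalar constraint on a spherical graph by symmetry restriction [4].

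Closure has proved problematic both for lattice operators [5] and for effective constraints derived from a path integral [6]. The discrete Hamiltonian constraint can be made Abelian [7]. The diffeomorphism constraint is then gauge fixed, imposed by moving the graph, or recovered only in a limit.

A second line of work puts covariance first. It has produced covariant models with angular holonomies [8–10], and a general family described by a mass function [10, 11]. In these models the radial direction is continuous and the radial connection enters linearly. Attempts to add radial holonomies, or the higher derivatives that accompany them, have given negative results when the diffeomorphism constraint is kept classical [12, 13].

In this article we obtain closure and covariance at finite radial spacing by correcting both constraints together. We proceed in four steps. First, we define constraints on the holonomy-flux phase space and show that they are exactly first class. Second, we solve the evolution for arbitrary lapse and shift. Third, we determine how much freedom the construction leaves, and whether polynomials in the holonomies can be used. Fourth, we realize the dynamics in the $SU(2)$ theory without gauge fixing. Unlike the Hamiltonian of [2], ours is selected by covariance and is not derived from Thiemann's operator.

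Several ingredients are borrowed. The mass and its conjugate time are Kuchař's variables [14], and the continuum Hamilton-Jacobi functional is known [15]. Building cells from exact solutions is the idea of perfect discretization [16]. The reading of graph data as piecewise smooth geometries follows [17]. Spherical gravity is a Poisson sigma model, whose phase space on an interval is a symplectic groupoid [18], so an abstract first class gluing of intervals is to be expected. What we add is its realization in the variables of loop gravity with their usual brackets, together with the classification, the obstruction and the polynomial system.

Section II fixes the notation. The constraints are constructed in Sec. III and solved in Sec. IV. Section V treats their uniqueness and Sec. VI the embedding. The longer arguments are in Appendixes A–C. We set $G=1$ and take the Barbero-Immirzi parameter $\gamma>0$.

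## II. Canonical Formulation in Spherical Symmetry

### A. Continuum constraints

After the Gauss constraint is solved, the phase space has two triad components $p=R^2$ and $E>0$, with conjugate variables $\kappa$ and $b$:

$$\{\kappa(r),p(r')\}=2\delta(r-r'),\qquad \{b(r),E(r')\}=\delta(r-r').$$

We write $a=p'/2E$ and $y=(p,a,b)$. A *model* is specified by a smooth mass function $m(y)$ on an open set $\mathcal P\subset\mathbb R^3$, with $\partial_am=-aw$ for a smooth function $w>0$. Its constraints are

$$H=w\,a'-\kappa\,\partial_bm-2E\,\partial_pm,\qquad D=E(b'-a\kappa).\tag{1}$$

The associated line element is [10, 11]

$$ds^2=-N^2dt^2+\frac{E^2}{\mu p}(dr+N^rdt)^2+p\,d\Omega^2,\qquad \mu p=w\,\partial_b^2m-\partial_bm\,\partial_bw .\tag{2}$$

We assume $\mu>0$. The family of [10, 11] contains one more free function. We omit it, since it can be absorbed by redefining $m$ and rescaling the lapse.

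General relativity has $m=\frac R2(1+b^2-a^2)$, $w=R$ and $\mu=1$. An example with angular holonomies [8–10] is

$$m=\frac R2\Big[1+\frac{\sin^2\lambda b}{\lambda^2}-a^2\cos^2\lambda b\Big],\qquad \mu=1+\lambda^2\Big(1-\frac{2m}R\Big),\tag{3}$$

where $|\lambda b|<\pi/2$ and $\lambda$ may depend on $p$.

The equations $H=D=0$, together with the definition of $a$, form an ordinary differential equation on $\mathcal P$:

$$y'=E\,U+\kappa\,W,\qquad U=2a\,\partial_p+\frac{2\partial_pm}{w}\,\partial_a,\qquad W=\frac{\partial_bm}{w}\,\partial_a+a\,\partial_b.\tag{4}$$

Direct substitution gives

$$Um=Wm=0,\qquad Ub=Wp=0,\qquad W(\partial_bm)=a\mu p/w.\tag{5}$$

A model is called *covariant* if $W\mu=0$, as happens when $\mu$ is a function of $p$ and $m$.

### B. Graph phase space

Take a radial chain with nodes $n=1,\dots,L$ and links $n=0,\dots,L$. Link $n$ joins nodes $n$ and $n+1$, while links $0$ and $L$ are open legs. A link carries the flux $p_n$ and the holonomy $h_n=e^{i\gamma k_n/2}$. We take $|\gamma k_n|<\pi$, so that $k_n$ is an analytic function of $h_n$. A node carries the flux $E_n$ and the variable $b_n$.

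The symplectic potential and brackets are the standard ones [19]:

$$\Theta=\frac12\sum_nk_n\,dp_n+\sum_nb_n\,dE_n,\qquad \{k_n,p_n\}=2,\quad\{b_n,E_n\}=1.\tag{6}$$

A link is dual to a sphere of area $4\pi p_n$. A node is dual to the shell between two spheres, which we call a *cell*. The variables of a cell are

$$z_n=(p_{n-1},p_n,E_n,b_n),\qquad \bar a_n=\frac{p_n-p_{n-1}}{2E_n}.$$

Smooth fields are sampled by

$$p_n=p(n\epsilon),\quad k_n=\epsilon\kappa(n\epsilon),\quad E_n=\epsilon E\big((n-\tfrac12)\epsilon\big),\quad b_n=b\big((n-\tfrac12)\epsilon\big).\tag{7}$$

Let us first see why the Hamiltonian of [2] has to be modified. In the notation of that paper, put $\mathcal A=A_1+iA_2$, $\mathcal E=E^1+iE^2$ and $\nabla=\partial_r+iA_r$. Its first order Euclidean correction is

$$\epsilon\int dr\,\frac{NR}{E}\Big[\mathrm{Im}\big(\bar{\mathcal E}\,\nabla^2\mathcal A\big)-A_r'\,\mathrm{Re}\big(\bar{\mathcal E}\mathcal A\big)\Big],\qquad \mathrm{Re}\big(\bar{\mathcal E}\mathcal A\big)=\gamma bE .$$

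An internal rotation by $\alpha(r)$ sends $A_r$ to $A_r-\alpha'$ and changes this expression by $\epsilon\gamma\int NRb\,\alpha''dr$. When $\mathcal E$ has constant phase, all other terms of the Hamiltonian are unchanged to first order in $\alpha$. The bracket with the Gauss constraint is therefore already anomalous at order $\epsilon$.

## III. Effective Constraints on a Finite Graph

### A. Definition

On the graph, $E$ is assigned to nodes and $\kappa$ to links. We accordingly split Eq. (4), in the manner of Strang [20], by letting $U$ act alone at the nodes and $W$ alone at the links.

For each cell, let $y_n(s)$, $0\le s\le E_n$, be the integral curve of $U$ with

$$b=b_n,\qquad p(0)=p_{n-1},\qquad p(E_n)=p_n.$$

We denote its initial and final points by $y_n^-$ and $y_n^+$.

To see that this curve exists, note that $\bar a_n=\int_0^1a\big(y_n(\sigma E_n)\big)d\sigma$. The map $(y_n^-,E_n)\mapsto(p_{n-1},\bar a_n,b_n,E_n)$ is thus smooth, preserves $E_n$, and is the identity at $E_n=0$. It is therefore a diffeomorphism between neighborhoods of $\{E_n=0\}$. We call the cells in this neighborhood with $E_n>0$ *admissible*. In general relativity, scale invariance allows every cell with $E_n<c\,p_{n-1}$, where $c>0$ depends only on bounds for $|\bar a_n|$ and $|b_n|$.

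Next we transport the two end points that meet at a link to its midpoint:

$$\hat y_n=e^{k_nW/2}\,y_n^+,\qquad \check y_n=e^{-k_nW/2}\,y_{n+1}^- .$$

We work on the open set where all cells are admissible and these flows exist. For $1\le n\le L-1$, define

$$\boxed{\;H_n=\bar w_n\big[a(\check y_n)-a(\hat y_n)\big],\qquad D_n=\bar E_n\big[b(\check y_n)-b(\hat y_n)\big]\;}\tag{8}$$

with $\bar w_n=\frac12[w(\hat y_n)+w(\check y_n)]$ and $\bar E_n=\frac12(E_n+E_{n+1})$. The effective Hamiltonian is

$$H_{\rm eff}=\sum_{n=1}^{L-1}\big(N_nH_n+N^r_nD_n\big).\tag{9}$$

For general relativity $W$ is a boost of $(a,b)$, and Eq. (8) becomes

$$\begin{aligned}H_n&=R_n\Big[(a^-_{n+1}-a_n^+)\cosh\tfrac{k_n}2-(b_{n+1}+b_n)\sinh\tfrac{k_n}2\Big],\\ D_n&=\bar E_n\Big[(b_{n+1}-b_n)\cosh\tfrac{k_n}2-(a^-_{n+1}+a_n^+)\sinh\tfrac{k_n}2\Big].\end{aligned}\tag{10}$$

Let $m_n$ be the constant value of $m$ on cell $n$. If $a>0$ on the cell, then $a_n^\pm$ are the end values of $\sqrt{1+b_n^2-2m_n/R}$, and $m_n$ is fixed by

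$$E_n=\int_{R_{n-1}}^{R_n}\frac{R\,dR}{\sqrt{1+b_n^2-2m_n/R}} .$$

### B. Constraint algebra

**Result 1.** *For every model, the $2(L-1)$ constraints (8) are independent and first class with respect to the brackets (6). Constraints on links with no common node commute.*

*On the samples (7), take $N_n=N(n\epsilon)$ and $N_n^r=N^r(n\epsilon)/\epsilon$, with $N$ and $N^r$ smooth and compactly supported. Then the smeared constraints equal those of Eq. (1) up to $O(\epsilon^2)$, and their brackets converge to the continuum brackets.*

We derive closure here for configurations that lie in one chart. Appendix A treats the general case and the continuum limit.

A *chart* is an open set $\mathcal O\subset\mathcal P$ with coordinates $(p,\eta,m)$, such that $W\eta=1$ and the level sets of $(p,m)$ are connected. Every point with $W\ne0$ lies in a chart, because $W\neq0$ is equivalent to $dp\wedge dm\ne0$. In general relativity we can take

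$$\mathcal O=\{u>0\},\qquad u=a-b,\qquad \eta=-\ln u.\tag{11}$$

This chart covers the exterior, the future horizon and the black hole interior. A configuration lies in a chart if all its $U$-arcs and $W$-arcs do. From now on, derivatives of $a$ and $b$ are taken in the coordinates $(p,\eta,m)$.

In a chart $W=\partial_\eta$, so $\partial_\eta b=a$. The relations $Up=2a$ and $Um=Ub=0$ give $a(U\eta+2\partial_pb)=0$. Since $\{a\ne0\}$ is dense,

$$U=2\,\partial_\eta b\;\partial_p-2\,\partial_pb\;\partial_\eta .$$

Each cell is thus a trajectory of a mechanical system with Hamiltonian $b$, duration $E_n$ and parameter $m_n$. Define

$$I_n=\int_0^{E_n}\Big(\frac\eta2\frac{dp}{ds}-b\Big)ds,\qquad T_n=-\int_0^{E_n}\partial_mb\;ds .$$

When we vary $I_n$, the bulk terms from $\eta$ and $p$ vanish by the equations of motion. The end points and the parameter contribute

$$dI_n=\tfrac12\big(\eta_n^+dp_n-\eta_n^-dp_{n-1}\big)-b_n\,dE_n+T_n\,dm_n.\tag{12}$$

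Substituting in Eq. (6), we find

$$\Theta=\frac12\sum_n\Phi_n\,dp_n+\sum_nT_n\,dm_n-d\sum_nI_n,\qquad \Phi_n=k_n+\eta_n^+-\eta_{n+1}^-,\tag{13}$$

where $\eta_0^+=\eta_{L+1}^-=0$. Hence $(\Phi_n,p_n,T_n,m_n)$ are local canonical coordinates, with $\{\Phi_n,p_n\}=2$ and $\{T_n,m_n\}=1$.

The chart coordinates of $\check y_n$ minus those of $\hat y_n$ are $(0,-\Phi_n,m_{n+1}-m_n)$. The constraints (8) are therefore equivalent to

$$C_n\equiv m_{n+1}-m_n=0,\qquad \Phi_n=0,\qquad 1\le n\le L-1.\tag{14}$$

These functions commute with each other, which proves closure.

For general relativity, the second equation fixes the radial holonomy to be

$$h_n=\big(u_n^+/u_{n+1}^-\big)^{i\gamma/2}.\tag{15}$$

## IV. Evolution of Initial Data Sets

Closure alone does not provide a spacetime metric. We now assume that the model is covariant and construct one.

### A. The spacetime

On a plane with coordinates $(p,V)$, attach to each point of a chart the two vectors

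$$e=(2a,\,-\partial_mb),\qquad \nu=w\,\partial_\eta e=(2\partial_bm,\,-w\,\partial_ma).\tag{16}$$

Their determinant is constant:

$$\det(\nu,e)=-2\big(\partial_bm\,\partial_mb+\partial_am\,\partial_ma\big)=-2 .$$

Differentiating it with respect to $\eta$ shows that $\partial_\eta\nu$ is parallel to $e$. The $p$ component and Eq. (5) fix the factor, so that

$$\partial_\eta e=\nu/w,\qquad \partial_\eta\nu=\mu p\,e/w.\tag{17}$$

It follows that the inverse metric

$$g^{-1}=-\nu\otimes\nu+\mu p\;e\otimes e\tag{18}$$

satisfies $\partial_\eta g^{-1}=p\,(W\mu)\,e\otimes e=0$. For each value of $m$ we obtain a Lorentzian spacetime $\mathcal M_m$, with metric $g+p\,d\Omega^2$ and Killing field $\partial_V$.

In the chart (11) we have $\partial_ma=\partial_mb=-1/(Ru)$. Then $e=(2a,1/Ru)$ and $\nu=(2Rb,1/u)$, and

$$g=-\Big(1-\frac{2m}R\Big)dV^2+2\,dV\,dR.$$

This is the Schwarzschild metric in ingoing Eddington-Finkelstein coordinates.

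### B. General solution

**Result 2.** *Consider a covariant model and a solution of the constraints (8) that lies in a chart.*

*(i) The solution defines a piecewise smooth spacelike hypersurface in $\mathcal M_m$, unique up to a Killing translation. Its corners are spheres $X_n=(p_n,V_n)$. On each cell $E_n=\int\sqrt{\mu p}\,d\ell$, where $\ell$ is proper length. In general relativity, $k_n$ is the boost angle at the corner.*

*(ii) For any lapse and shift, and for as long as the solution stays admissible and in the chart, $H_{\rm eff}$ conserves $m$, $X_0$ and $X_L$. It moves the other spheres by*

$$\frac{dX_n}{dt}=N_n\,\nu(\hat y_n)+N_n^r\,\bar E_n\,e(\hat y_n).\tag{19}$$

*(iii) The metric of $\mathcal M_m$ is the metric (2) of the continuum model. It depends neither on the graph nor on the lapse and shift.*

For (i), all $m_n$ have a common value $m$ by Eq. (14). Integrate $dX/ds=e(y_n(s))$ over successive cells. The $p$ component reproduces the flow of $U$, and the $V$ component gives $V_n-V_{n-1}=T_n$. Since $g(e,e)=1/\mu p$, the curve is spacelike and $ds=\sqrt{\mu p}\,d\ell$. By Eq. (17), the orthonormal frame $(\nu,\sqrt{\mu p}\,e)$ is boosted along $W$ at the rate $\sqrt{\mu p}/w$. This rate equals $1$ in general relativity.

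For (ii), expand Eq. (8) around the constraint surface. Up to terms quadratic in the constraints,

$$H_n=-\nu^VC_n-\tfrac12\nu^p\,\Phi_n,\qquad D_n=-\bar E_n\big(e^VC_n+\tfrac12e^p\,\Phi_n\big),\tag{20}$$

with $\nu$ and $e$ evaluated at $\hat y_n$. Choose $V_0=0$, so that $V_n=T_1+\dots+T_n$. Equation (13) gives

$$\{V_n,C_j\}=-\delta_{nj},\qquad \{p_n,\Phi_j\}=-2\delta_{nj}.$$

All other brackets of $p_n$, $V_n$ and $m_n$ with the constraints (14) vanish. This proves Eq. (19) and the conservation laws.

For (iii), we repeat the calculation in the continuum. Varying $\int(\frac12\eta p'-bE)\,dr$ and using $p'=2E\,\partial_\eta b$ gives the analog of Eq. (13), with

$$\Phi=\kappa-\eta'-2E\,\partial_pb,\qquad T=V'=-E\,\partial_mb.\tag{21}$$

The vector $y'-EU-\kappa W$ has chart components $(0,-\Phi,m')$, so Eq. (20) holds with $C=m'$. Hence $X'=Ee$ and $\dot X=N\nu+N^rEe$. The pullback of the metric of $\mathcal M_m$ by this map is Eq. (2).

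Thus $H_n$ moves one sphere along a unit normal and $D_n$ moves it along the orthogonal tangent, exactly. By Eq. (13), the state is locally determined by the positions $X_n$ and the conserved quantities $m$, $\Phi_0$ and $\Phi_L$. Two nearby evolutions that bring the spheres to the same events therefore end in the same state. This is the path independence of [1] on a finite graph. Adding the boundary term $m_L$ to Eq. (9) moves the outermost sphere along the Killing field, as the ADM mass does.

## V. Freedom in the Choice of Constraints

### A. Normal form

A *nearest neighbor system* assigns two smooth constraints to each internal link, depending only on $(z_n,k_n,z_{n+1})$. We call it *regular* at a solution if, on each link, its Jacobians with respect to $(k_n,b_n)$ and to $(k_n,b_{n+1})$ are invertible. Near the continuum limit, the system (8) is regular wherever $\partial_bm\ne0$.

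**Result 3.** *Let $L\ge3$. Near a regular solution, a nearest neighbor system is first class if and only if there are functions $S_n(p_{n-1},p_n,E_n,m)$, with $\partial_{E_n}\partial_mS_n\neq0$, such that its solutions are given by*

$$b_n=\frac{\partial S_n}{\partial E_n}\quad(1\le n\le L),\qquad k_n=2\,\frac{\partial(S_n+S_{n+1})}{\partial p_n}\quad(1\le n\le L-1),\tag{22}$$

*with one common, arbitrary value of $m$.*

The proof is in Appendix B. It assumes neither a mass function nor a continuum limit. Closure and locality alone force a conserved mass that can be measured in any single cell, which is a Birkhoff theorem for the graph.

Every such system can be brought to the form (14). Any two are therefore locally related by a canonical transformation that is generated cell by cell and fixes all $p_n$. The system (8) corresponds to $S_n=-I_n$. Its merit is that its variables have the exact geometric meaning given by Result 2.

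### B. Obstruction to algebraic constraints

The usual regularizations are built from holonomies and from roots and inverses of fluxes. Equation (15) instead contains an imaginary power. We now show that some transcendental dependence cannot be avoided.

Consider a nearest neighbor system with the same pair of constraints on every link. Write the pair as a function of $(p_n,\bar a_n,b_n)$ and of

$$\Delta a=\bar a_{n+1}-\bar a_n,\quad \Delta b=b_{n+1}-b_n,\quad k_n,\quad E_n,\quad E_{n+1}/E_n-1.\tag{23}$$

On the samples (7), these five variables are $O(\epsilon)$.

We call the system *consistent* with a model if, after multiplication by an invertible matrix, the pair extends smoothly to a neighborhood of the set where the variables (23) vanish, and there equals

$$\big(\Delta a-E_nU^a-k_nW^a,\;\;\Delta b-k_nW^b\big)\tag{24}$$

up to second order in them. This expresses that its continuum limit is Eq. (4). The system (8) is consistent.

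We call the system *algebraic* if the zero set of the pair is a relatively open part of a semialgebraic set, that is, a set defined by finitely many polynomial equations and inequalities. The variables here are the fluxes, $\mathrm{Re}\,h_n$, $\mathrm{Im}\,h_n$, and two angular variables $\beta(z_n)$ and $\beta(z_{n+1})$. The function $\beta$ may be any smooth function that is strictly monotonic in $b_n$. Examples are $b_n$ and $\sin\lambda b_n$, with $\lambda$ possibly flux dependent.

**Result 4.** *Let $m$ be real analytic, and suppose that $W$ has a zero. In general relativity it has one at $a=b=0$, the bifurcation sphere. For real $\gamma$ and $L\ge3$, no algebraic nearest neighbor system consistent with the model is first class.*

The proof is in Appendix C. For thin cells, closure forces $k_n$ to equal a difference of values of $\eta$ exactly. Since $\eta$ diverges at the bifurcation sphere, $h_n$ must wind around the circle infinitely often, which no algebraic function does. The result allows arbitrary changes to both constraints within this class.

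### C. Polynomial constraints of longer range

The obstruction disappears on a larger stencil.

**Result 5.** *General relativity in the chart (11) has first class graph constraints that are polynomials in $h_n^{\pm1}$, $e^{\pm i\lambda b_n}$, $\sqrt{p_n}$ and $E_n$, for any constant $\lambda>0$. Each involves at most six consecutive nodes. After division by nonvanishing factors, they tend to the classical constraints as $\epsilon\to0$ and then $\lambda\to0$.*

The constraints will not contain $k_0$ or $k_L$, so we treat $p_0$ and $p_L$ as constants. For a positive sequence $x_1,\dots,x_L$, set $\Delta_0=\Delta_L=0$ and

$$\Delta_n[x]=2\,\frac{x_{n+1}-x_n}{x_{n+1}+x_n},\qquad \alpha_n[x]=\frac{p_n\big(1-\frac14\Delta_n^2\big)-p_{n-1}\big(1-\frac14\Delta_{n-1}^2\big)}{2x_n}.$$

The differential of $-\frac12\sum p_n\Delta_n[x]+\frac12(p_L\ln x_L-p_0\ln x_1)$ is $\sum\alpha_ndx_n-\frac12\sum\Delta_ndp_n$. Writing $\simeq$ for equality up to an exact form, we have

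$$\sum_n\alpha_n[x]\,dx_n\simeq\frac12\sum_n\Delta_n[x]\,dp_n.\tag{25}$$

On the domain where all $u_n>0$, define successively

$$u_n=\alpha_n[E]-b_n,\qquad \rho_n=\frac{E_n}{u_n},\qquad f_n=2\alpha_n[\rho]-u_n^2,\qquad m_n=\frac{1-f_n}{R_{n-1}^{-1}+R_n^{-1}} .$$

Now use $u\,dE=\frac12u^2d\rho+d(\frac12\rho u^2)$, and apply Eq. (25) first to $E$ and then to $\rho$:

$$\begin{aligned}\sum b_n\,dE_n&\simeq\frac12\sum\Delta_n[E]\,dp_n-\frac12\sum u_n^2\,d\rho_n\\ &\simeq\frac12\sum\big(\Delta_n[E]-\Delta_n[\rho]\big)dp_n-\frac12\sum\rho_n\,df_n .\end{aligned}$$

Eliminating $f_n$ in favor of $m_n$ gives $\Theta\simeq\frac12\sum\Phi_ndp_n+\sum T_ndm_n$, where now

$$\Phi_n=k_n+\Delta_n[E]-\Delta_n[\rho]-\frac{\rho_nm_n+\rho_{n+1}m_{n+1}}{2R_n^3},\qquad T_n=\frac{\rho_n}2\big(R_{n-1}^{-1}+R_n^{-1}\big).\tag{26}$$

The functions $\Phi_n$ and $C_n=m_{n+1}-m_n$ are therefore independent and commute. They are rational in $(R,k,E,b)$ and involve only the nodes $n-2,\dots,n+3$.

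On the samples (7), $u_n\to a-b$ and $f_n\to a^2-b^2$. Hence $C_n/\epsilon\to m'$ and

$$\Phi_n/\epsilon\to\kappa+\frac{u'}u-\frac{Em}{uR^3},$$

which is Eq. (21) in the chart (11). By Eq. (20), the combinations

$$-\frac{C_n}{u_n}-R_nb_n\Phi_n,\qquad -E_n\Big(\frac{C_n}{R_nu_n}+\alpha_n[E]\,\Phi_n\Big)\tag{27}$$

have the leading terms $\epsilon H$ and $\epsilon^2D$. The determinant of this linear combination is $E_n\neq0$.

Finally, on internal links and on nodes we substitute

$$k\to\frac2\gamma\tan\frac{\gamma k}2,\qquad p\to p\cos^2\frac{\gamma k}2,\qquad b\to\frac{\tan\lambda b}\lambda,\qquad E\to E\cos^2\lambda b,\tag{28}$$

with $|\lambda b|<\pi/2$. This transformation is canonical and sends $\sqrt p$ to $\sqrt p\cos(\gamma k/2)$. The constraints (27) become rational in the variables of Result 5, with denominators that do not vanish on the domain. Clearing the denominators completes the construction.

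Introducing holonomies by a canonical transformation is an idea from [21]. The step that makes it usable on a graph is the rational system (26). We claim closure for these constraints, but the geometric interpretation of Result 2 does not carry over to their fluxes; compare [22].

## VI. Embedding in the $SU(2)$ Theory

Let $\Gamma$ consist of $L$ nested octahedra. Corresponding vertices are joined by radial links, and there are six open legs at each end, so every vertex is six-valent. Each link carries $T^*SU(2)$ and each vertex a Gauss constraint. In this section $\lambda>0$ is a constant that fixes the normalization of the tangential fluxes.

**Result 6.** *Every trajectory of $H_{\rm eff}$ with $|\bar a_n|<\gamma/\lambda$ and $|\lambda b_n|<\pi/2$ lifts to a trajectory of a gauge invariant nearest layer Hamiltonian on the phase space of $\Gamma$.*

*Suppose that the lapse and shift are piecewise constant on a compact time interval. Then there is a self-adjoint Hamiltonian on the gauge invariant Hilbert space of $\Gamma$ under which a Gaussian wave packet follows this trajectory. Its expectation values are correct up to $O(\hbar)$.*

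### A. Symmetric sector

We identify $SU(2)$ with the unit quaternions and the vertices of an octahedron with $\pm i,\pm j,\pm k$. The octahedral rotation group $O$ acts by permuting the links and conjugating the holonomies. Since $O$ is finite, its fixed set in phase space is the cotangent bundle of the set of invariant holonomies. We now determine this set.

A radial link at the vertex $x$ is fixed by the quarter turn about $x$. Its holonomy is therefore $e^{\theta_nx/2}$.

The tangential links of a layer form one orbit. The link from $x$ to $x'$ is reversed by the half turn $\sigma=(x+x')/\sqrt2$, so invariance requires $h^{-1}=\sigma h\sigma^{-1}$. This says $(h\sigma)^2=-1$. Thus $v_n=h\sigma$ is a unit imaginary quaternion, a point of $S^2$.

The fixed set consequently has a pair $(\theta_n,P_n)$ for each set of six radial links, and a copy of $T^*S^2$ for each layer. Let $J_n$ be the angular momentum on $T^*S^2$. The flux of the tangential link at $x$ is proportional to $J_n$, because it is orthogonal to $v_n$ by invariance and $dh\,h^{-1}=v_n\times dv_n$.

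On the fixed set, the Gauss constraint at $x$ is invariant under the quarter turn, so only its component along $x$ remains:

$$P_n-P_{n-1}+J_n\cdot x=0 .$$

Assume that $J_n$ is not parallel to $x$. Let $\Omega_n$ be its azimuth about $x$. Let $\psi_n$ be the angle from the projection of $x$ to $v_n$, in the plane orthogonal to $J_n$. The canonical one-form of $T^*S^2$ is $|J_n|\,d\psi_n+(J_n\cdot x)\,d\Omega_n$. On the Gauss constraint surface, the total one-form becomes

$$\sum_nP_n\,d(\theta_n-\Omega_n+\Omega_{n+1})+\sum_n|J_n|\,d\psi_n,\qquad \Omega_0=\Omega_{L+1}=0 .$$

The variables

$$\gamma k_n=\theta_n-\Omega_n+\Omega_{n+1},\qquad p_n=2\gamma P_n,\qquad \lambda b_n=\psi_n,\qquad E_n=\lambda|J_n|\tag{29}$$

therefore have exactly the brackets (6). They cover the range $|\bar a_n|<\gamma/\lambda$.

### B. Hamiltonian and quantum evolution

The variables (29) extend off the symmetric sector as in twisted geometries [23]. The fluxes $p_n$ and $E_n$ are proportional to averages of flux norms.

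For the angles, choose a reference flux at each end of a link. Transport both to the source and project them orthogonally to the flux of the link. The angle between the projections is gauge invariant. For a radial link, use corresponding tangential fluxes as references; on the sector the angle is $\gamma k_n$. For a tangential link, use the outgoing radial fluxes. The transported reference is $hx'h^{-1}=v_nxv_n^{-1}$, so the angle is $2\psi_n$.

Averaging over $O$ gives smooth functions near the sector that are invariant under $O$ and under gauge transformations. We insert them in Eq. (9). The flow of a function invariant under a finite symplectic group preserves the fixed set and agrees there with the flow of the restricted function [24]. This proves the first statement of Result 6.

The free ends of the legs are not gauged, so the gauge group acts freely. The gauge invariant Hilbert space is then $L^2(\mathcal Q)$ for a compact manifold $\mathcal Q$. Multiply the Hamiltonian by a compactly supported cutoff equal to one near the trajectory, and take a self-adjoint semiclassical quantization.

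Egorov's theorem [25] states that, for $f\in C_c^\infty(T^*\mathcal Q)$, the Heisenberg evolution of $\mathrm{Op}(f)$ equals $\mathrm{Op}(f\circ\varphi_t)+O(\hbar)$ in norm on bounded time intervals. Here $\varphi_t$ is the classical flow. A Gaussian packet of width $\sqrt\hbar$ centered at $\zeta$ has $\langle\mathrm{Op}(f)\rangle=f(\zeta)+O(\hbar)$. Together these give

$$\langle \mathrm{Op}(f)\rangle_t=f\big(\varphi_t(\zeta)\big)+O(\hbar),$$

which is the second statement. The constant depends on $f$, the graph and the trajectory. Away from the symmetric sector, we claim neither that the extended constraints close nor that they approximate general relativity.

## VII. Concluding Remarks

A finite graph and radial holonomies are compatible with exact covariance in spherical symmetry. The effective Hamiltonian (9) shares with that of [2] the ability to treat exterior, interior and horizon penetrating slices together. In addition, its constraints are preserved by every lapse and shift, and it evolves the data through a spacetime that is independent of the graph. In this scheme the radial spacing leaves no trace in the vacuum geometry. Corrections to the geometry enter only through the mass function, as in Eq. (3).

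Result 4 shows that no algebraic choice of nearest neighbor regularization can achieve closure. A derivation from a microscopic operator must produce either a transcendental constraint or a larger stencil. Result 5 shows that six nodes suffice; we have not determined the smallest number.

Our analysis is restricted to vacuum and to $w>0$, which excludes the transition surface of the model (3). Closure has been established for Poisson brackets. Exact closure of the operators, and the inclusion of matter with local degrees of freedom, remain open here.

## Appendix A: General configurations and the continuum limit

*Independence.* On admissible cells we may use $p_0$, $(a_n^-,b_n,E_n)$ and $k_n$ as coordinates. The constraints state that $y_{n+1}^-=e^{k_nW}y_n^+$, so they determine $(a_{n+1}^-,b_{n+1})$ recursively. They are therefore independent. Their zero set $\mathcal S$ is parametrized by $(y_1^-,E_1,\dots,E_L,k_0,\dots,k_L)$ and has dimension $2L+4$. Constraints on links with no common node contain no conjugate pair of variables, so they commute.

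*Closure.* The kernel of $d\Theta|_{\mathcal S}$ has dimension at most the codimension $2L-2$, with equality exactly when the constraints are first class. It thus suffices to show that $d\Theta|_{\mathcal S}$ has rank at most six.

A point of $\mathcal S$ is a connected curve in $\mathcal P$, made of $U$-arcs and $W$-arcs, on which $m$ is constant. Suppose that it avoids $Z=\{W=0\}$. Cut the arcs at fixed fractions of their parameter lengths, so that each piece lies in a chart.

By Eq. (12), a $U$-piece contributes to $\Theta$ the difference of $\frac12\eta\,dp$ between its ends, a multiple of $dm$, and an exact form. A $W$-piece contributes only the difference of $\frac12\eta\,dp$. Where two charts meet, $\eta-\tilde\eta$ is locally a function of $(p,m)$. Hence $(\eta-\tilde\eta)\,dp$ is exact up to a multiple of $dm$. Summing the pieces, we obtain locally

$$\Theta|_{\mathcal S}\simeq\tfrac12\Phi_0\,dp_0+\tfrac12\Phi_L\,dp_L+T\,dm$$

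for some functions $\Phi_0$, $\Phi_L$ and $T$. The rank is at most six.

On $Z=\{a=\partial_bm=0\}$ we have $w\,\partial_b^2m=\mu p>0$, so $Z$ is a curve. At fixed $E_n$ and $k_n$, the initial points whose curves meet $Z$ lie in smooth images of two-dimensional sets, and have measure zero. The rank bound therefore holds on a dense subset of $\mathcal S$, and by continuity everywhere.

*Continuum limit.* Put $r=n\epsilon$. On the samples (7), the cell solutions are smooth in $(r,\epsilon)$ through $\epsilon=0$, and

$$a_{n+1}^-=a(r+\tfrac\epsilon2)-\tfrac\epsilon2EU^a+O(\epsilon^2),\qquad a_n^+=a(r-\tfrac\epsilon2)+\tfrac\epsilon2EU^a+O(\epsilon^2).$$

Hence $\check y_n-\hat y_n=\epsilon(y'-EU-\kappa W)+O(\epsilon^2)$. The replacement $\epsilon\to-\epsilon$ exchanges and reverses the two cells, so it exchanges $\check y_n$ and $\hat y_n$. Their difference is odd in $\epsilon$, and therefore

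$$H_n=\epsilon\,[H+O(\epsilon^2)],\qquad D_n=\epsilon^2[D+O(\epsilon^2)].$$

The Riemann sums of these smooth, compactly supported smeared densities have errors that are also $O(\epsilon^2)$.

The difference $\check y_n-\hat y_n$ vanishes when the variables (23) do. By Taylor's theorem, $H_n/\epsilon$ and $D_n/\epsilon^2$ are then smooth functions of $\epsilon$, of the fields and of their difference quotients. After summation by parts, the gradients of the smeared constraints, normalized according to Eq. (7), converge uniformly to the functional derivatives. Their brackets are Riemann sums of products of these gradients, so they converge as well.

## Appendix B: Derivation of the normal form

*Sufficiency.* Define $m_n(z_n)$ by the first equation of (22), and evaluate each $S_n$ at $m=m_n$. Set $T_n=-\partial_mS_n$ and $\Phi_n=k_n-2\partial_{p_n}(S_n+S_{n+1})$, with derivatives at fixed masses and $S_0=S_{L+1}=0$. Then

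$$\Theta=\tfrac12\sum\Phi_n\,dp_n+\sum T_n\,dm_n+d\sum S_n .$$

Equation (22) is equivalent to the commuting constraints (14).

*Necessity.* All statements are local. By regularity, the constraints on link $n$ can be written as

$$k_n-K_n(z_n,z_{n+1})=0,\qquad F_n(z_n,z_{n+1})=0,$$

with $\partial F_n/\partial b_n\ne0$ and $\partial F_n/\partial b_{n+1}\ne0$. The constraint surface $\mathcal S$ is parametrized by all fluxes, any one of the $b_n$, and $k_0,k_L$. Among the cell variables, the Hamiltonian vector fields of link $n$ change only $p_n$, $(E_n,b_n)$ and $(E_{n+1},b_{n+1})$.

**1. A mass for each internal cell.** Let $1<n<L$. Project the two Hamiltonian vector fields of link $n-1$ to the four-dimensional space of $z_n$. The field of $F_{n-1}$ changes $E_n$ and no $p$, while the other changes $p_{n-1}$. They span a plane $A_n\subset\ker dp_n$. In the same way, link $n$ gives a plane $B_n\subset\ker dp_{n-1}$.

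By closure, the fields of link $n-1$ preserve $F_n=0$, and they do not move $z_{n+1}$. The corresponding statement holds for link $n$ and $F_{n-1}$. Counting dimensions, we obtain

$$A_n=\ker dp_n\cap\ker d_{z_n}F_n,\qquad B_n=\ker dp_{n-1}\cap\ker d_{z_n}F_{n-1}.\tag{B1}$$

By definition, $A_n$ depends only on $(z_{n-1},z_n)$. By Eq. (B1), it depends only on $(z_n,z_{n+1})$. At fixed $z_n$ the two neighbors vary independently on $\mathcal S$. Hence $A_n$ depends on $z_n$ alone, and so does $B_n$.

Both planes contain the projected field of $F_n$. Their sum is therefore three-dimensional, and it projects isomorphically onto $(p_{n-1},p_n,E_n)$. The sum is integrable, because the projected gauge orbits are integral manifolds. Let $m_n(z_n)$ be a first integral. It is gauge invariant on $\mathcal S$ and satisfies $\partial m_n/\partial b_n\ne0$. Moreover,

$$A_n=\ker dp_n\cap\ker dm_n,\qquad B_n=\ker dp_{n-1}\cap\ker dm_n.\tag{B2}$$

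**2. The masses agree.** By Eq. (B1), the hypersurface $F_n=0$ is tangent to $A_n$ and to $B_{n+1}$ whenever these are defined. If both cells are internal, Eq. (B2) shows that it has the form $m_{n+1}=\phi_n(m_n,p_n)$, with $\partial\phi_n/\partial m_n\ne0$. One gauge flow changes $p_n$ and preserves both masses, so $\phi_n$ does not depend on $p_n$. We can relabel the first integrals so that the equation reads $m_{n+1}=m_n$.

The equation $F_1=0$ depends on $z_2$ only through $(p_1,m_2)$. Solving it for $m_2$ defines a function $m_1(z_1)$. We define $m_L$ likewise. On $\mathcal S$, all masses now have a common value $m$.

**3. The generating function.** The constraints do not contain $k_0$ or $k_L$. We drop these variables and treat $p_0$ and $p_L$ as parameters, which leaves a phase space of dimension $4L-2$. Since $m$ is gauge invariant, each of its level sets in $\mathcal S$ is coisotropic. A level set is also a graph over the $2L-1$ remaining fluxes, so it is Lagrangian. Thus $\Theta=dS$ on it, and we normalize $S$ to vanish at a base value of those fluxes.

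At fixed $m$, the derivative $\partial S/\partial E_n=b_n$ depends only on the fluxes of cell $n$. The derivative $\partial S/\partial p_n=K_n/2$ depends only on those of cells $n$ and $n+1$. Together with the normalization, this shows that $S$ has no mixed derivative between a variable to the left of $p_n$ and one to its right. Hence $S$ splits into two terms that share only $p_n$ and $m$.

Repeating this at every link gives $S=\sum_nS_n(p_{n-1},p_n,E_n,m)$, which yields Eq. (22). Finally, $\partial_{E_n}\partial_mS_n=(\partial m_n/\partial b_n)^{-1}\ne0$.

## Appendix C: Derivation of the obstruction

Suppose that a consistent algebraic nearest neighbor system is first class.

**1. An orbit with unbounded $\eta$.** Let $W$ vanish at a point with $p=p_*$. Its linearization in the $(a,b)$ plane has eigenvalues $\pm\omega$ and eigenvectors $(\pm\omega,1)$, where

$$\omega^2=\partial_b^2m/w=\mu p_*/w^2>0 .$$

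Take the branch of the unstable manifold with $a>0$, and let $\eta$ be the flow parameter. Close to the zero, $da/d\eta=\partial_bm/w>0$. On an interval $0<a<a_0$, the branch is therefore described by real analytic functions $b=B(a)$ and $\eta(a)$, with

$$\frac{d\eta}{da}=\frac{B'(a)}a,\qquad \eta(a)\to-\infty\quad\text{as }a\to0.\tag{C1}$$

Fix $a_*$ in this interval.

**2. The thin cell limit.** Put $p_n=p_*+\epsilon\tilde p_n$ and $E_n=\epsilon\tilde E_n$. This multiplies the symplectic form by a constant, so it does not affect closure. Consider the uniform configuration

$$\tilde E_n=1,\qquad \tilde p_n=2a_*n,\qquad b_n=B(a_*),\qquad k_n=0.$$

By consistency, the constraints near it are smooth down to $\epsilon=0$. By Eq. (24) it is a solution at $\epsilon=0$, and it is regular because $W^a\neq0$. Nearby solutions at $\epsilon=0$ are limits of solutions at $\epsilon>0$. The limiting system is thus first class, and Appendix B applies to it.

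Every nearby value of the variables of cell $2$ belongs to a uniform solution. At such a solution, contracting Eq. (24) with $(\partial_am,\partial_bm)$ eliminates $k_n$. Hence $dF_n$ is proportional there to

$$d\big[m(p_*,\bar a_{n+1},b_{n+1})-m(p_*,\bar a_n,b_n)\big].$$

By Eq. (B1), both $A_2$ and $B_2$ annihilate the function $m(p_*,\bar a_2,b_2)$. We may therefore take this function as $m_2$.

Now hold cell $1$ and $\tilde p_2$ at their uniform values, and vary $\tilde E_2$. The mass stays fixed, so

$$\frac{\partial S_2}{\partial\tilde E_2}=B(\bar a_2),\qquad \bar a_2=\frac{\tilde p_2-\tilde p_1}{2\tilde E_2}.$$

Equation (22) then gives

$$\frac{\partial k_1}{\partial\tilde E_2}=2\,\frac{\partial B(\bar a_2)}{\partial\tilde p_1}=-\frac{B'(\bar a_2)}{\tilde E_2},\qquad \frac{\partial\bar a_2}{\partial\tilde E_2}=-\frac{\bar a_2}{\tilde E_2}.$$

Comparing with Eq. (C1), we find that at $\epsilon=0$

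$$k_1=\eta(\bar a_2)-\eta(a_*)\tag{C2}$$

for $\bar a_2$ near $a_*$.

**3. Algebraic dependence.** For small $\epsilon>0$, hold the same variables fixed. The constraints on link $1$ determine $(\beta(z_2),h_1)$ locally uniquely as a function of $\bar a_2$.

In the semialgebraic set that defines the constraints, consider the points that are isolated in $(\beta(z_2),h_1)$ at fixed values of the other variables. By the Tarski-Seidenberg theorem [26], they form a semialgebraic set. So does the projection of this set that forgets $\beta(z_2)$ and $\mathrm{Im}\,h_1$.

For each value of the fixed variables we obtain a subset of the $(\bar a_2,\mathrm{Re}\,h_1)$ plane. It has finitely many points over each $\bar a_2$, and hence empty interior. It is described by polynomials whose number and degrees do not depend on the fixed variables. The product of those that are not identically zero vanishes on it.

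There are thus nonzero polynomials $Q_\epsilon$, of uniformly bounded degree, with $Q_\epsilon(\bar a_2,\mathrm{Re}\,h_1)=0$. Normalize their coefficient vectors and pass to a convergent subsequence as $\epsilon\to0$. By Eq. (C2), the limit $Q\ne0$ satisfies

$$Q\Big(a,\ \cos\tfrac\gamma2\big[\eta(a)-\eta(a_*)\big]\Big)=0$$

near $a_*$. By analyticity this holds on all of $(0,a_0)$.

Since $\gamma$ is real, Eq. (C1) shows that the cosine takes each value $c\in[-1,1]$ infinitely often. Hence $Q(\,\cdot\,,c)$ vanishes identically for every such $c$, and $Q=0$. This contradiction proves Result 4.
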